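\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Planar induced paths via pairwise crossing edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long path in a planar graph forces a long induced path. Duron and Jacob
found the right order of magnitude: on any fixed surface, a path on $n$ vertices
forces an induced path on $\frac{\log n}{2\log\log n}-O(1)$ vertices. They also
treated graphs ordered along a Hamiltonian path whose edges split into $2p$,
resp.\ $2p-1$, non-crossing sets, where the answer is
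$\Theta_p((\log n/\log\log n)^{1/p})$, resp.\ $\Theta_p((\log n)^{1/p})$.

In this paper, we derive all of these lower bounds from one short lemma, which
enlarges a family of pairwise crossing edges by two edges at a time. The proof
uses no partition of the edges. It therefore applies to all ordered graphs
without $2p+1$, resp.\ $2p$, pairwise crossing edges, and it gives constants
that do not depend on $p$.
\end{abstract}

\section{Introduction}

This paper is about the size of the induced paths that a long path forces in a
sparse graph. The subject goes back to Galvin, Rival and Sands \cite{GRS82}, who
showed that, among graphs with no $K_{t,t}$ subgraph, long paths force long
induced paths. For a class $\mathcal C$, let $f_{\mathcal C}(n)$ be the largest
integer such that every graph of $\mathcal C$ with an $n$-vertex path has an
induced path on $f_{\mathcal C}(n)$ vertices. An overview of the results on this
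function can be found in \cite{DER24a}.

For the class $\mathcal P$ of planar graphs, Esperet, Lemoine and Maffray
\cite{ELM17} placed $f_{\mathcal P}(n)$ between $\Omega(\sqrt{\log n})$ and
$O(\log n/\log\log n)$. Duron, Esperet and Raymond \cite{DER24a} recovered the
lower bound by ordering the vertices along the given path and excluding an
ordered matching. Duron and Jacob \cite{DJ25} then closed the gap, proving
$f_{\mathcal P}(n)\geqslant\frac{\log n}{2\log\log n}-O(1)$ and the same bound on
every fixed surface. Their induced path is \emph{increasing}, that is, it
respects the order of the given path. More generally, they found the right order
of magnitude for \emph{$k$-non-crossing} ordered graphs, those whose edges can be
divided into $k$ sets with no crossing inside a set. We give a simpler proof of
these results.

The argument of \cite{DJ25} first analyzes how the edges from several vertices to
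an interval are distributed among the $k$ sets. It then grows two induced paths
when $k=2$. For larger $k$ it grows a family of edge-colored trees that may merge,
and it finally bounds the size of a tree in terms of its depth and cutwidth.
We replace these steps by Lemma~\ref{lem:step}, which involves only two vertices
and an interval, whatever the value of $k$.

The idea is to assume that increasing induced paths are short and to build many
pairwise crossing edges. Take an interval $I$ lying between two vertices $u$ and
$v$. By induction, $I$ contains $k$ pairwise crossing edges that all pass over a
large interval, which we cut into thirds. If $u$ has a neighbor in the last third
and $v$ has one in the first, we obtain $k+2$ pairwise crossing edges over the
middle third. Otherwise, we replace $I$ by a third missed by $u$ or by $v$, and
move that vertex one step closer to it. The successive positions of $u$ form an
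induced path, and so do those of $v$, so this cannot happen often. Starting from
one edge, a single application gives three pairwise crossing edges, and these
lead to a subdivision of $K_{3,3}$.

Several ingredients come from earlier work. Finding a widely spaced ordered
pattern by induction, and extending an induced path whenever the pattern cannot
be enlarged, is the method of Duron, Esperet and Raymond \cite{DER24a,DER24b}; the
induction in \cite{DER24b} attaches one star at a time. Approaching an interval
from both sides by induced paths is taken from \cite{DJ25}, as are the use of a
long edge to close a cycle and the reduction from surfaces to the plane. Our
contribution is to run the two-sided approach inside the induction on the
pattern. Two edges are then gained for the price of one induction step, which is
what produces the optimal exponents.

In Section~\ref{sec:planar}, we prove the main lemma and deduce the bound for
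planar graphs and graphs of bounded genus.

In Section~\ref{sec:general}, we iterate the lemma to obtain the bounds for
$k$-non-crossing ordered graphs.

In Section~\ref{sec:tight}, we check that these bounds are tight, using a
simplified form of the construction of \cite{DJ25}.

\section{Preliminaries}

Logarithms are in base $2$ unless another base is shown. Graphs are finite,
simple and non-empty, and the \emph{size} of a path or of a set of vertices is the
number of its vertices.

A graph is \emph{ordered along a Hamiltonian path} if its vertices are linearly
ordered so that consecutive vertices are adjacent. An \emph{interval} is a
non-empty set of consecutive vertices, and its \emph{extremities} are its first
and last vertices. We write $x<I$ if the vertex $x$ precedes every vertex of the
interval $I$, and we define $I<x$ and $I<J$ in the same way. A path
$x_1\dots x_t$ is \emph{increasing} if $x_1<\dots<x_t$. Any two vertices are
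joined by an increasing path, and a shortest such path is induced, since a chord
would shorten it.

Edges $ab$ and $a'b'$ \emph{cross} if $a<a'<b<b'$. An ordered graph is
\emph{$k$-non-crossing} if its edges can be colored with $k$ colors so that
crossing edges get different colors. As is usual for linear layouts
\cite{DW04}, a \emph{$k$-twist} is a set of $k$ pairwise crossing edges, that is,
edges $a_1b_1,\dots,a_kb_k$ with
\[
a_1<\dots<a_k<b_1<\dots<b_k .
\]
It \emph{surrounds} an interval $J$ if $a_k<J<b_1$. By convention, the empty set
is a $0$-twist and surrounds every interval. A $k$-non-crossing graph clearly has
no $(k+1)$-twist.

\begin{definition}
Let $G$ be ordered along a Hamiltonian path. An integer $c\geqslant3$
\emph{forces $k$-twists} in $G$ if, for every integer $m\geqslant1$, every
interval of size at least $cm$ contains both a $k$-twist and an interval of size
$3m$ surrounded by this twist.
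\end{definition}

\begin{lemma}\label{lem:base}
Let $G$ be ordered along a Hamiltonian path, with no increasing induced path of
size $\ell$. Then $3$ forces $0$-twists and $3\ell$ forces $1$-twists in $G$.
\end{lemma}

\begin{proof}
The first statement is trivial. An interval $I$ of size at least $3\ell m$
contains $\ell$ disjoint intervals of size $3m$. A shortest increasing path
between the extremities of $I$ has fewer than $\ell$ vertices, so it avoids one
of these intervals. One of its edges surrounds that interval.
\end{proof}

\section{Planar graphs and $3$-twists}\label{sec:planar}

The goal of this section is the following theorem of Duron and Jacob.

\begin{theorem}\label{thm:planar}
Every planar graph on $n\geqslant256$ vertices that is ordered along a
Hamiltonian path has an increasing induced path of size
$\left\lfloor\frac{\log n}{2\log\log n}\right\rfloor$.
\end{theorem}

Lemma~\ref{lem:step} produces twists, and Lemma~\ref{lem:nonplanar} turns them
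into an obstruction to planarity. The theorem needs only the case $k=1$ of
Lemma~\ref{lem:step}, but the proof is the same for all $k$.

\begin{lemma}\label{lem:step}
Let $G$ be ordered along a Hamiltonian path, with no increasing induced path of
size $\ell$, and let $k\geqslant0$. If $c$ forces $k$-twists in $G$, then
$c^{2\ell}$ forces $(k+2)$-twists in $G$.
\end{lemma}

\begin{proof}
For a vertex $x$ outside an interval $I$, let $h(x,I)$ be the maximum size of an
increasing induced path with one end at $x$ and the other end in $I$. Thus
$1\leqslant h(x,I)\leqslant\ell-1$.

Fix $m\geqslant1$ and an interval $W$ of size at least $c^{2\ell}m$. Consider the
triples $(u,I,v)$, made of two vertices and an interval of $W$, such that
\begin{equation}\label{eq:triple}
u<I<v\qquad\text{and}\qquad |I|\geqslant c^{r}m,
\quad\text{where } r=h(u,I)+h(v,I).
\end{equation}
The extremities of $W$ and the interval between them form such a triple, because
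$|W|-2\geqslant c^{2\ell-2}m$. Choose a triple with $r$ minimum. As $c$ forces
$k$-twists, $I$ contains a $k$-twist $a_1b_1,\dots,a_kb_k$ surrounding an interval
of size $3c^{r-1}m$ in $I$. Cut that interval into three intervals $A<B<C$ of size
$c^{r-1}m$.

We claim that $u$ has a neighbor in $C$. Suppose not. The successor of $u$ is a
neighbor of $u$, so it precedes $C$. Hence $u$ has a largest neighbor $u'$ with
$u<u'<C$, and $u$ has no neighbor $x$ with $u'<x\leqslant\max C$. Every increasing
induced path from $u'$ to $C$ therefore remains induced when $u$ is added in front
of it. As $C\subseteq I$, this gives $h(u',C)\leqslant h(u,I)-1$, and we also have
$h(v,C)\leqslant h(v,I)$. Since $|C|=c^{r-1}m$, the triple $(u',C,v)$ satisfies
\eqref{eq:triple} with a smaller value of $r$, a contradiction.

So $u$ has a neighbor $z\in C$, and by symmetry $v$ has a neighbor $w\in A$. Now
\[
u<a_1<\dots<a_k<w<B<z<b_1<\dots<b_k<v ,
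\]
so $uz,a_1b_1,\dots,a_kb_k,wv$ is a $(k+2)$-twist in $W$ that surrounds $B$; see
Figure~\ref{fig:step}. Finally, $|B|=c^{r-1}m\geqslant3m$ because $r\geqslant2$
and $c\geqslant3$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm]
\foreach \x/\name in {5/A,7/B,9/C}{
  \fill[black!12] (\x-0.9,-0.18) rectangle (\x+0.9,0.18);
  \node at (\x,-1.05) {$\name$};}
\draw (0,0)--(14,0);
\draw (2,0) to[bend left=50] (11,0);
\draw (3,0) to[bend left=50] (12,0);
\draw[very thick,blue] (0,0) to[bend left=50] (9,0);
\draw[very thick,blue] (5,0) to[bend left=50] (14,0);
\foreach \x/\name in {0/u,2/a_1,3/a_2,5/w,9/z,11/b_1,12/b_2,14/v}{
  \fill (\x,0) circle (2pt);
  \node at (\x,-0.5) {$\name$};}
\end{tikzpicture}
\caption{The end of the proof of Lemma~\ref{lem:step} for $k=2$. The two new
edges are thick.}
\label{fig:step}
\end{figure}

\begin{lemma}\label{lem:nonplanar}
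Let $G$ be ordered along a Hamiltonian path, with no increasing induced path of
size $\ell$. Then every interval of size at least $(3\ell)^{2\ell+1}$ induces a
non-planar graph.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}, the interval contains an edge $xy$ surrounding an
interval of size $(3\ell)^{2\ell}$. By Lemmas~\ref{lem:base} and~\ref{lem:step},
the latter contains a $3$-twist $a_1b_1,a_2b_2,a_3b_3$. The edge $xy$ and the part
of the Hamiltonian path from $x$ to $y$ form a cycle, which visits
$a_1,a_2,a_3,b_1,b_2,b_3$ in this order. Together with the twist, this cycle is a
subdivision of $K_{3,3}$ with sides $\{a_1,a_3,b_2\}$ and $\{a_2,b_1,b_3\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\ell=\left\lfloor\frac{\log n}{2\log\log n}\right\rfloor\geqslant1$. As
$\log\log n\geqslant3$, we have $6\ell\leqslant\log n$, and so
\begin{equation}\label{eq:count}
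4^{\ell}(3\ell)^{2\ell}=(6\ell)^{2\ell}\leqslant(\log n)^{\log n/\log\log n}=n .
\end{equation}
Since $3\ell\leqslant4^\ell$, we get $n\geqslant(3\ell)^{2\ell+1}$. If there were
no increasing induced path of size $\ell$, the graph would be non-planar by
Lemma~\ref{lem:nonplanar}.
\end{proof}

For other surfaces we use, as in \cite{DJ25}, a standard consequence of the
additivity of the genus \cite{BHKY62,SB77}: a graph embedded in a surface of genus
$g$, orientable or not, has at most $g$ pairwise vertex-disjoint non-planar
subgraphs.

\begin{theorem}\label{thm:genus}
Fix $g\geqslant0$ and let $n$ be large enough in terms of $g$. Every $n$-vertex
graph that embeds in a surface of genus $g$ and is ordered along a Hamiltonian
path has an increasing induced path of size
$\left\lfloor\frac{\log n}{2\log\log n}\right\rfloor$.
\end{theorem}

\begin{proof}
Define $\ell$ as above. For large $n$ we have $(g+1)\cdot3\ell\leqslant4^\ell$, so
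by \eqref{eq:count} there are $g+1$ disjoint intervals of size
$(3\ell)^{2\ell+1}$. One of them induces a planar graph, and
Lemma~\ref{lem:nonplanar} gives the path.
\end{proof}

Applying this to the subgraph induced by a given path removes the assumption that
the path is Hamiltonian.

\begin{corollary}\label{cor:surface}
Fix $g\geqslant0$. If a graph embeds in a surface of genus $g$ and has a path $P$
of size $n$, then it has an induced path of size at least
$\frac{\log n}{2\log\log n}-O(1)$ whose vertices form a subsequence of $P$.
\end{corollary}

\section{The case of ordered graphs without large twists}\label{sec:general}

The general bounds need no further idea. Their dependence on parity comes from
the two starting points in Lemma~\ref{lem:base}.

\begin{theorem}\label{thm:twists}
Let $p\geqslant1$, and let $G$ be a graph on $n\geqslant16$ vertices ordered along
a Hamiltonian path.
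\begin{itemize}
\item If $G$ has no $2p$-twist, in particular if $G$ is $(2p-1)$-non-crossing,
then it has an increasing induced path of size
$\left\lfloor\frac12(\log_3n)^{1/p}\right\rfloor$.
\item If $G$ has no $(2p+1)$-twist, in particular if $G$ is $2p$-non-crossing,
then it has an increasing induced path of size
$\left\lfloor\frac12\left(\frac{\log n}{\log\log n}\right)^{1/p}\right\rfloor$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\ell$ be the claimed size, which we may assume to be positive, and suppose
that $G$ has no increasing induced path of size $\ell$. By Lemma~\ref{lem:base}
and $p$ applications of Lemma~\ref{lem:step},
\[
3^{(2\ell)^p}\text{ forces $2p$-twists}
\qquad\text{and}\qquad
(3\ell)^{(2\ell)^p}\text{ forces $(2p+1)$-twists.}
\]
In the first case, $3^{(2\ell)^p}\leqslant n$. In the second case,
$(2\ell)^p\leqslant\log n/\log\log n$. As $\log\log n\geqslant2$, this implies
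$3\ell\leqslant\log n$, and hence $(3\ell)^{(2\ell)^p}\leqslant n$. In both cases
$G$ contains the excluded twist, a contradiction.
\end{proof}

\section{Tight examples}\label{sec:tight}

For completeness, we show that Theorem~\ref{thm:twists} is tight for each fixed
$p$, even for $k$-non-crossing graphs and for induced paths that need not be
increasing. The examples are a variant of those of \cite{DJ25}, which build on
\cite{AV00,ELM17}. Keeping the skeleton the same at every level of the recursion
lets us treat both parities with one operation.

Let $H$ be a graph on $s+1\geqslant3$ vertices ordered along a Hamiltonian path.
Let $H^+$ be obtained from $H$ by making each extremity adjacent to all other
vertices. We define ordered graphs $H^{(d)}$, whose two extremities are adjacent,
as follows.
\begin{itemize}
\item $H^{(0)}$ is a single edge.
\item For $d\geqslant1$, start from a copy of $H^+$, called the \emph{skeleton}.
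For every two consecutive vertices $x,y$ of the skeleton, insert new vertices
between them so that the interval from $x$ to $y$ induces a copy of $H^{(d-1)}$,
called a \emph{block}. No other edges are added.
\end{itemize}
The graph $H^{(d)}$ is ordered along a Hamiltonian path and has $s^d+1$ vertices.
We write $\lambda(G)$ for the maximum size of an induced path of a graph $G$.

\begin{lemma}\label{lem:pages}
If $H^+$ is $k$-non-crossing, then so is $H^{(d)}$.
\end{lemma}

\begin{proof}
An inner vertex of a block has all its neighbors in that block, so an edge of a
block can only cross edges of the same block. Moreover, the edge joining the
extremities of a block crosses nothing. We can thus color the skeleton and, by
induction on $d$, each block independently.
\end{proof}

\begin{lemma}\label{lem:paths}
We have $\lambda(H^{(d)})\leqslant\max(\lambda(H),3)+2d$.
\end{lemma}

\begin{proof}
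We use induction on $d$, and prove in addition that an induced path starting at an
extremity of $H^{(d)}$ has size at most $d+2$. Both statements are clear for $d=0$.
Let $d\geqslant1$ and let $Q$ be an induced path. If $Q$ avoids the skeleton, it
lies in one block and induction applies.

Otherwise, the skeleton vertices of $Q$ form a subpath $M$. Indeed, to leave the
skeleton and come back, $Q$ would have to cross a block from one extremity to the
other through inner vertices, and these extremities are adjacent. The rest of $Q$
consists of at most two tails. A tail, together with the end of $M$ it is attached
to, is an induced path of a block starting at an extremity of that block. So each
tail has at most $d$ vertices.

If $M$ contains an extremity of the skeleton, then $|M|\leqslant3$, since this
vertex is adjacent to the rest of the skeleton. If not, $M$ is an induced path of
$H$. This proves the bound on $\lambda$. If $Q$ starts at an extremity of
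$H^{(d)}$, then $|M|\leqslant2$ and there is at most one tail, so
$|Q|\leqslant d+2$.
\end{proof}

\begin{corollary}\label{cor:tight}
Fix $p\geqslant1$. For every large $n$, there are $n$-vertex graphs $G$ ordered
along a Hamiltonian path that are
\begin{itemize}
\item $(2p-1)$-non-crossing, with $\lambda(G)=O_p\big((\log n)^{1/p}\big)$;
\item $2p$-non-crossing, with
$\lambda(G)=O_p\big((\log n/\log\log n)^{1/p}\big)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $d\geqslant2$. Let $G_{-1}$ and $G_0$ be the increasing paths on $3$ and $d+1$
vertices, respectively, and set $G_{k+2}=G_k^{(d)}$ for $k\geqslant-1$.

The graph $G_{-1}^+$ is a triangle, so it is $1$-non-crossing. For $k\geqslant0$,
the graph $G_k^+$ is the union of $G_k$ and two stars, and no two edges of a star
cross. As the edges of $G_0$ cross nothing, $G_0^+$ is $2$-non-crossing. By
Lemma~\ref{lem:pages} and induction, $G_k$ is $k$-non-crossing for all
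$k\geqslant1$.

The graphs $G_{2p-1}$ and $G_{2p}$ have $2^{d^p}+1$ and $d^{d^p}+1$ vertices,
respectively. By Lemma~\ref{lem:paths}, their induced paths have size at most
$(2p+1)d+1$. Take $d=\lceil(\log n)^{1/p}\rceil$ in the first case. Take
$d=\lceil(2p\log n/\log\log n)^{1/p}\rceil$ in the second, so that
$\log d\geqslant\frac{\log\log n}{2p}$ for large $n$. In both cases the graph has
at least $n$ vertices, and we let $G$ be the subgraph induced by the first $n$.
\end{proof}

A $2$-non-crossing graph is planar: put the vertices on a line and draw one color
class on each side. The case $p=1$ thus recovers the upper bound of \cite{ELM17}.
With Corollary~\ref{cor:surface}, it follows that
$f_{\mathcal C}(n)=\Theta(\log n/\log\log n)$ when $\mathcal C$ is the class of
graphs embeddable in any fixed surface.

\end{document}
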